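\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmn}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\hm}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\subs}{\subseteq}
\newcommand{\Implies}{$\Rightarrow$}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\hdim}{\dim_{\mathsf{H}}}
\DeclareMathOperator{\diam}{diam}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title[Nearly ultrametric sets by deleting thin annuli]
{Finding large nearly ultrametric sets by deleting thin annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zindulka proved that a finite Borel measure on a non-exploding analytic metric
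space is carried, up to an arbitrarily small error, by a compact set that is
nearly Lipschitz equivalent to an ultrametric space. We prove this by one use of
the pigeonhole principle at each scale. The proof needs no embedding, no
partition and no recursive construction.

We also give a short deduction of his theorem on nearly Lipschitz maps onto
cubes and self-similar sets, and we recover Mendel's extension of the first
theorem by one additional average.
\end{abstract}

\maketitle

\section{Introduction}

A metric space that maps onto $[0,1]^m$ by a Lipschitz map must have positive
$m$-dimensional Hausdorff measure. Laczkovich asked whether this is sufficient
for measurable subsets of $\Rset^m$, and a recent preprint of
G\'asp\'ar~\cite{Gas} gives an affirmative answer. For general compact spaces it
is not sufficient, by an example of Vitushkin, Ivanov and Melnikov~\cite{VIM}.
Keleti, M\'ath\'e and Zindulka~\cite{KMZ} showed that Hausdorff dimension greater
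than $m$ does suffice, using the large ultrametric subsets found by Mendel and
Naor~\cite{MN13}.

Zindulka~\cite{Z} reached the critical dimension by allowing \emph{nearly
Lipschitz} maps, which are H\"older with every exponent below $1$. He works in
\emph{non-exploding} spaces, where the doubling constant at scale $r$ is
$r^{-o(1)}$. His main theorem is the following.

\begin{thmn}[{\cite[Theorem 2.6]{Z}}]
If $\mu$ is a finite Borel measure on a non-exploding analytic metric space $X$
and $\eps>0$, then some compact set $C\subs X$ with $\mu(X\setminus C)<\eps$ is
nearly Lipschitz equivalent to an ultrametric space.
\end{thmn}

We know of two earlier proofs. The original one colors nets to obtain an
Assouad-type bi-Lipschitz embedding into an infinite-dimensional torus. It then
builds a product of Cantor sets of large Haar measure and translates this product
so that it captures most of $\mu$.

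The second proof, due to Mendel~\cite[Section 4]{M22}, is the closest to ours and
works under a weaker growth condition. It starts from a sparse partition lemma
that splits a closed set into two distant parts with a controlled loss of mass.
The lemma is applied recursively to grow a binary tree of clusters. One then
shows that the branches shrink to points, transfers an ultrametric from the
boundary of the tree, and regroups the vertices by diameter to add up the losses.
Mendel's recent short proof of the related ultrametric skeleton
theorem~\cite{M26} is also a recursive decomposition.

The point of this note is that the space need not be embedded or decomposed. At
each scale we take a net and delete a thin annulus around each of its points. All
these annuli have the same radii, chosen by the pigeonhole principle so that
little mass is lost, and the choices at different scales have nothing to do with
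one another. A chain with short steps cannot cross a deleted annulus. Hence the
usual chain ultrametric of the remaining set is close to its metric. The complete
proof takes less than a page of Section~\ref{sec:ultra}. The only result it
quotes is the inner regularity of measures on analytic spaces.

The ingredients are familiar. Choosing a radius by averaging, so that a boundary
layer is light, is standard for dyadic cubes with small boundaries~\cite{Dav} and
for random partitions of metric spaces~\cite{CKR}. Keeping the points that avoid
the boundaries at all scales is how Mendel and Naor~\cite{MN07} find ultrametric
subsets of finite spaces. The chain ultrametric is classical,
cf.~\cite[Proposition 15.7]{DS}. Our contribution is the short argument made from
them; we claim no new theorem.

Zindulka's application of the main theorem reads, for cubes, as follows.

\begin{thmn}[{\cite[Corollary 4.4]{Z}}]
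A non-exploding analytic metric space admits a nearly Lipschitz map onto
$[0,1]^m$ exactly when it is not a countable union of sets of Hausdorff dimension
less than $m$.
\end{thmn}

We deduce it, in its full form for self-similar sets, in
Sections~\ref{sec:indec} and~\ref{sec:maps}. There we quote three classical
theorems on Hausdorff measures, all of which are also used in~\cite{Z}. We do not
need the remetrization theorem \cite[Theorem 3.3]{Z} or the mapping theorem for
monotone spaces from~\cite{Z12}. Section~\ref{sec:rem} shows that our proof also
reaches Mendel's weaker growth condition.

\medskip
A metric space is \emph{analytic} if it is a continuous image of a complete
separable metric space. Every finite Borel measure on such a space is inner
regular with respect to compact sets \cite[Theorem 7.4.3]{Bog}. We write $d$ for
the metric, $B(x,r)$ for a closed ball, $\hm^s$ for the $s$-dimensional Hausdorff
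measure and $\hdim$ for Hausdorff dimension. Logarithms are natural.

\section{Nearly ultrametric sets of large measure}\label{sec:ultra}

\subsection*{Non-exploding spaces and nearly Lipschitz maps}

The terminology is that of~\cite{Z}.

\begin{defn}\label{def:ne}
A metric space is \emph{non-exploding} if there is a function
$Q:(0,\infty)\to[1,\infty)$ such that each closed ball of radius $r$ has a cover
by at most $Q(r)$ closed balls of radius $r/2$, and
\begin{equation}\label{NE}
  \log Q(r)=o(\log(1/r))\quad\text{as }r\to0. \tag{\textsf{NE}}
\end{equation}
\end{defn}

A map $f$ is \emph{$\beta$-H\"older} if there are $c,\eta>0$ such that
$d(f(x),f(y))\leq c\,d(x,y)^\beta$ whenever $d(x,y)\leq\eta$. If $f$ is bounded,
a larger $c$ makes this true for all $x,y$.

\begin{defn}
A map is \emph{nearly $\alpha$-H\"older} if it is $\beta$-H\"older for every
$\beta\in(0,\alpha)$. When $\alpha=1$ it is called \emph{nearly Lipschitz}. A
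space is \emph{nearly ultrametric} if it has a bijection onto an ultrametric
space that is nearly Lipschitz in both directions.
\end{defn}

\begin{thm}\label{main}
Let $\mu$ be a finite Borel measure on a non-exploding analytic metric space
$(X,d)$ and let $\eps>0$. There are a compact set $C\subs X$ with
$\mu(X\setminus C)<\eps$, an ultrametric $\rho$ on $C$ and constants $c_\beta$
such that
\begin{equation}\label{eq:main}
  \rho(x,y)\leq d(x,y)\leq c_\beta\,\rho(x,y)^\beta
  \qquad\text{for all $x,y\in C$ and $\beta\in(0,1)$.}
\end{equation}
\end{thm}

Thus the identity $(C,d)\to(C,\rho)$ is a Lipschitz bijection with nearly
Lipschitz inverse. In particular, $C$ is nearly ultrametric.

\subsection*{Proof of Theorem~\ref{main}}

We may assume that $\mu(X)=1$. Choose a compact set $K$ with
$\mu(X\setminus K)<\eps/2$. If $K$ has at most one point, take $C=K$. Otherwise
put, for $n\geq1$,
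$$
  r_n=2^{-n}\diam K,\qquad M_n=Q(2r_n)Q(r_n),\qquad
  k_n=\lceil 4n^2M_n/\eps\rceil,\qquad \del_n=r_n/k_n .
$$
By~\eqref{NE} we have $\log k_n=o(n)$.

\smallskip
\emph{Step 1: delete light annuli.}
Let $N_n$ be a maximal subset of $K$ with mutual distances greater than $r_n$.
Every $x\in K$ is within distance $r_n$ of a point of $N_n$. The ball $B(x,2r_n)$
contains at most $M_n$ points of $N_n$, because it is covered by at most $M_n$
balls of radius $r_n/2$. For $j=0,\dots,k_n-1$ consider the relatively open set
$$
  A_{n,j}=\bigcup_{z\in N_n}
  \{x\in K:\ r_n+j\del_n<d(x,z)<r_n+(j+1)\del_n\}.
$$
A point $x$ lies in at most $M_n$ of these $k_n$ sets: only centers
$z\in B(x,2r_n)$ contribute, and each contributes at most one $j$. So
$\sum_j\mu(A_{n,j})\leq M_n$, and one of the sets, say $A_n=A_{n,j_n}$, has
measure at most $M_n/k_n\leq\eps/(4n^2)$. Let
$$
  C=K\setminus\bigcup_{n\geq1}A_n .
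$$
This set is compact, and $\mu(X\setminus C)<\eps/2+\sum_n\eps/(4n^2)<\eps$.

\smallskip
\emph{Step 2: chains cannot cross the annuli.}
A \emph{$\del$-chain} is a finite sequence of points of $C$ in which consecutive
points are at distance less than $\del$. We claim that
\begin{equation}\label{eq:chain}
  \text{if a $\del_n$-chain joins $x$ to $y$, then $d(x,y)\leq4r_n$.}
\end{equation}
Take $z\in N_n$ with $d(x,z)\leq r_n$ and write $a=r_n+j_n\del_n$. Along the
chain, the distance to $z$ starts at a value at most $a$, changes by less than
$\del_n$ at each step, and never lies in $(a,a+\del_n)$. So it never exceeds $a$,
and $d(x,y)\leq2a\leq4r_n$.

\smallskip
\emph{Step 3: use the chain ultrametric.}
For $x,y\in C$ let
$$
  \rho(x,y)=\inf\{\del>0:\text{ a $\del$-chain joins $x$ to $y$}\}.
$$
Clearly $\rho$ is symmetric and $\rho\leq d$. Concatenating chains gives the
ultrametric inequality. If $x\neq y$, choose $n$ with $4r_n<d(x,y)\leq8r_n$. Then
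$\rho(x,y)\geq\del_n>0$ by~\eqref{eq:chain}, and therefore
$$
  \frac{d(x,y)}{\rho(x,y)^\beta}\leq\frac{8r_n}{\del_n^\beta}
  =8\,r_n^{1-\beta}k_n^\beta .
$$
For each $\beta\in(0,1)$ the right side is bounded in $n$, since $r_n$ decays
geometrically and $\log k_n=o(n)$. This proves~\eqref{eq:main}.
\qed

\section{Measures on indecomposable spaces}\label{sec:indec}

The proof of the main theorem is complete, and we turn to its application. This
section supplies the measure to which Theorem~\ref{main} will be applied.

\begin{defn}[\cite{Z}]
For $s>0$, a metric space is \emph{$s$-indecomposable} if it is not a countable
union of sets of Hausdorff dimension less than $s$.
\end{defn}

\subsection*{Two classical theorems}

A \emph{gauge} is a non-decreasing right-continuous function
$g:[0,\infty)\to[0,\infty)$ with $g(0)=0$, and $\hm^g$ denotes the associated
Hausdorff measure. We use the following results in the forms in which they are
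used in \cite[Section 3]{Z}.

\begin{thm}[{Sion and Sjerve \cite[Theorem 6.4]{SS}}]\label{SS}
Let $X$ be an analytic subset of a $\sigma$-compact metric space and let
$0<s_1<s_2<\cdots$. Then either $X=\bigcup_nX_n$ with $\hm^{s_n}(X_n)=0$ for all
$n$, or there is a gauge $g$ with $\hm^g(X)>0$ and
$\liminf_{r\to0}\log g(r)/\log r\geq\sup_ns_n$.
\end{thm}

\begin{thm}[{Howroyd \cite{How}}]\label{How}
Let $h$ be a continuous gauge such that $h(2r)\leq c\,h(r)$ for some $c$ and all
$r$. Every analytic metric space of positive $\hm^h$-measure has a compact subset
of positive finite $\hm^h$-measure.
\end{thm}

\subsection*{A Frostman measure}

\begin{lem}\label{frost}
If a non-exploding analytic space $X$ is $s$-indecomposable, then there are a
non-zero finite Borel measure $\mu$ on $X$ and constants $a_t$ such that
\begin{equation}\label{eq:frost}
  \mu(E)\leq a_t(\diam E)^t
  \qquad\text{for all Borel sets $E$ and all $t\in(0,s)$.}
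\end{equation}
\end{lem}

\begin{proof}
Balls in $X$ are totally bounded, so the completion of $X$ is $\sigma$-compact.
Apply Theorem~\ref{SS} with $s_n\nearrow s$. Indecomposability excludes the first
alternative. Hence there is a gauge $g$ with $\hm^g(X)>0$ for which
$b_t=\sup_{0<r\leq1}g(r)/r^t$ is finite whenever $0<t<s$. Put
$$
  h(r)=\inf_{0<t<s}b_tr^t .
$$
Then $h(r)\leq h(\lambda r)\leq\lambda^sh(r)$ for $\lambda\geq1$, and $h(r)\to0$
as $r\to0$. So $h$ is a gauge as in Theorem~\ref{How}. Since $h\geq g$ on
$[0,1]$, we have $\hm^h(X)>0$, and in particular $h(r)>0$ for $r>0$. Let $\nu$ be
the restriction of $\hm^h$ to a compact set $K$ of positive finite measure.

We finish with the usual density argument. For integers $L\geq1$ consider the
closed sets
$$
  K_L=\{x\in K:\ \nu(B(x,r))\leq L\,h(r)\text{ for all }r>0\},
$$
and let $D=K\setminus\bigcup_LK_L$. Given $L$, each $x\in D$ is the center of a
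ball whose radius satisfies $h(r)<\nu(B(x,r))/L\leq\nu(K)/L$. These radii tend to
$0$ uniformly as $L\to\infty$. The $5r$-covering lemma selects disjoint balls
$B(x_i,r_i)$ among them such that the balls $B(x_i,5r_i)$ cover $D$, and
$\sum_ih(10r_i)\leq10^s\nu(K)/L$. Letting $L\to\infty$ gives $\hm^h(D)=0$. Thus
$\nu(K_L)>0$ for some $L$. The restriction $\mu$ of $\nu$ to this $K_L$ satisfies
$\mu(E)\leq L\,h(\diam E)\leq Lb_t(\diam E)^t$.
\end{proof}

\section{Maps onto self-similar sets and cubes}\label{sec:maps}

A \emph{self-similar set} is a non-empty compact set $S\subs\Rset^m$ such that
$S=\bigcup_{i=1}^q\psi_i(S)$, where $q\geq2$ and the $\psi_i$ are similarities
with ratios $\lambda_i\in(0,1)$. The \emph{Open Set Condition} asks for a
non-empty open set $U$ whose images $\psi_i(U)$ are disjoint subsets of $U$.
Under this condition, Hutchinson's theorem~\cite{Hut} says that $s=\hdim S$
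satisfies
\begin{equation}\label{eq:hut}
  \sum_{i=1}^q\lambda_i^s=1\qquad\text{and}\qquad\hm^s(S)>0 .
\end{equation}

\begin{thm}[{\cite[Theorem 4.3]{Z}}]\label{maps}
Let $S\subs\Rset^m$ be a self-similar set with the Open Set Condition and let
$s=\hdim S$. For a non-exploding analytic metric space $X$, these conditions are
equivalent:
\begin{enum}
\item $X$ is $s$-indecomposable;
\item $S\subs f(X)$ for some nearly Lipschitz map $f:X\to\Rset^m$;
\item some surjection $g:X\to S$ satisfies $\hdim g(E)\leq\hdim E$ for all
$E\subs X$.
\end{enum}
\end{thm}

For $S=[0,1]^m$ one may compose $f$ with the nearest point projection onto the
cube. This gives the second theorem of the introduction.

We pass from $X$ to $S$ through a compact subset of the line, as Balka and
Keleti~\cite{BK} do for Lipschitz maps. Each half of the passage takes one lemma.

\subsection*{From an ultrametric space to the interval}

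The first lemma is the distribution function argument of
\cite[Theorem 2.1]{KMZ}.

\begin{lem}\label{interval}
If a compact ultrametric space $(C,\rho)$ carries a Borel probability measure
$\mu$ satisfying~\eqref{eq:frost}, then there is a nearly $s$-H\"older surjection
$F:C\to[0,1]$.
\end{lem}

\begin{proof}
For $n\geq0$ the closed balls of radius $2^{-n}$ form a finite partition
$\mathcal P_n$ of $C$, and $\mathcal P_{n+1}$ refines $\mathcal P_n$. Assign to
each $B\in\mathcal P_n$ a closed, possibly degenerate, interval of length
$\mu(B)$. Do this so that the intervals of $\mathcal P_0$ tile $[0,1]$ and the
interval of $B\in\mathcal P_n$ is tiled by those of its parts in
$\mathcal P_{n+1}$. Intervals of level $n$ have length at most $a_t2^{-nt}$.

Let $F(x)$ be the unique point common to the intervals of the balls containing
$x$. If $\rho(x,y)\leq2^{-n}$, then $\abs{F(x)-F(y)}\leq a_t2^{-nt}$, so $F$ is
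$t$-H\"older for every $t\in(0,s)$. The set $F(C)$ is compact and meets each of
the intervals. Hence it is $[0,1]$.
\end{proof}

\subsection*{From the interval to a self-similar set}

\begin{lem}\label{cantor}
For $S$ and $s$ as in Theorem~\ref{maps}, there are a compact set $T\subs[0,1]$
and a nearly $\frac1s$-H\"older surjection $G:T\to S$.
\end{lem}

\begin{proof}
For a word $w=i_1\dots i_n$ over $\{1,\dots,q\}$ write
$\lambda_w=\lambda_{i_1}\cdots\lambda_{i_n}$ and
$S_w=\psi_{i_1}\circ\dots\circ\psi_{i_n}(S)$. Starting from
$J_\emptyset=[0,1]$, we choose closed intervals $J_w$ of length
$\lambda_w^s/(n+1)$. By~\eqref{eq:hut}, the lengths of $J_{w1},\dots,J_{wq}$ add
up to $\lambda_w^s/(n+2)$. So they fit inside $J_w$, separated by gaps of length
$$
  \gamma_w=\frac{\lambda_w^s}{(q-1)(n+1)(n+2)} .
$$
As $\lambda_w\leq(\max_i\lambda_i)^n$, for each $u>s$ there is $\kappa_u>0$ with
$\gamma_w\geq\kappa_u\lambda_w^u$ for all $w$.

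Let $T=\bigcap_n\bigcup_{\abs w=n}J_w$. For each infinite word, let $G$ send the
point of $\bigcap_wJ_w$ to the point of $\bigcap_wS_w$, where $w$ runs over the
initial segments of that word. This defines a surjection $T\to S$. If $x,y\in T$
are distinct and $w$ is the longest word with $x,y\in J_w$, then
$\abs{x-y}\geq\kappa_u\lambda_w^u$ and $\abs{G(x)-G(y)}\leq\lambda_w\diam S$.
Thus $G$ is $\frac1u$-H\"older for every $u>s$.
\end{proof}

\subsection*{Proof of Theorem~\ref{maps}}

(i)\Implies(ii).
Take $\mu$ from Lemma~\ref{frost}, and then $C$ and $\rho$ from
Theorem~\ref{main} with $\mu(C)>0$. By~\eqref{eq:main}, the two metrics give $C$
the same topology, and the normalized restriction of $\mu$ to $C$
satisfies~\eqref{eq:frost} with respect to $\rho$, with new constants. Take $F$
from Lemma~\ref{interval} and $G:T\to S$ from Lemma~\ref{cantor}. Since
$\rho\leq d$, the map $f=G\circ F$ is a nearly Lipschitz surjection of
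$Y=F^{-1}(T)\subs X$ onto $S$.

It remains to extend $f$ to $X$. As $f$ is bounded, there are constants $L_\beta$
such that
$$
  \abs{f(x)-f(y)}\leq\omega(d(x,y))\quad\text{for all }x,y\in Y,
  \qquad\text{where }\ \omega(r)=\inf_{0<\beta<1}L_\beta r^\beta .
$$
The function $\omega$ is non-decreasing and concave, and $\omega(0)=0$, so it is
subadditive. McShane's formula~\cite{McS},
$$
  f_i^*(x)=\inf_{y\in Y}\bigl(f_i(y)+\omega(d(x,y))\bigr),
$$
therefore extends each coordinate of $f$ to $X$ with the same modulus $\omega$.
The extension is nearly Lipschitz.

(ii)\Implies(iii).
A $\beta$-H\"older map multiplies Hausdorff dimension by at most $1/\beta$, so
$f$ does not raise the dimension of any set. Let $g$ equal $f$ on $f^{-1}(S)$ and
a fixed point of $S$ elsewhere.

(iii)\Implies(i).
If $X=\bigcup_nX_n$ with $\hdim X_n<s$, then the sets $g(X_n)$ are $\hm^s$-null
and cover $S$. This contradicts~\eqref{eq:hut}.
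\qed

\section{Comments}\label{sec:rem}

\subsection*{Mendel's growth condition}

Mendel answered \cite[Question 5.9]{Z} by weakening~\eqref{NE}. He states the
following result for compact spaces, in terms of an equivalent covering function.

\begin{thm}[{\cite[Section 4]{M22}}]\label{mendel}
Theorem~\ref{main} remains true if~\eqref{NE} is replaced by
$$
  \log(1+\log Q(r))=o(\log(1/r))\quad\text{as }r\to0 .
$$
\end{thm}

This too can be proved without recursion. In Step~1 we average over the orderings
of the net as well as over the radii, which replaces $M_n$ by $1+\log M_n$. The
device is due to Calinescu, Karloff and Rabani~\cite{CKR}; see
also~\cite{FRT,MN07} for its analysis.

\begin{proof}
Keep $K$, $r_n$, $M_n$ and $N_n$ from the proof of Theorem~\ref{main}, but let
$$
  k_n=\lceil4n^2(1+\log M_n)/\eps\rceil,\qquad\del_n=r_n/k_n .
$$
Again $\log k_n=o(n)$. Fix $n$ and a linear order on the finite set $N_n$. For
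$x\in K$ and $0\leq j\leq k_n$, let $p_j(x)$ be the first point of
$N_n\cap B(x,r_n+j\del_n)$ and let $m_j(x)$ be the size of this set, so that
$1\leq m_j(x)\leq M_n$. For $j<k_n$, the proportion of orders for which
$p_j(x)\neq p_{j+1}(x)$ is
$$
  1-\frac{m_j(x)}{m_{j+1}(x)}\leq\log m_{j+1}(x)-\log m_j(x).
$$
The sum over $j$ is at most $\log M_n$. So we can fix an order and an index $j$
for which the Borel set $\{x\in K:p_j(x)\neq p_{j+1}(x)\}$ has measure at most
$(\log M_n)/k_n$. Enclose it in an open set $A_n$ of measure at most
$(1+\log M_n)/k_n\leq\eps/(4n^2)$, and define $C$ as before.

Suppose $x,y\in C$ and $d(x,y)<\del_n$. Then $p_j(x)\in B(y,r_n+(j+1)\del_n)$, so
$p_j(y)=p_{j+1}(y)$ comes no later than $p_j(x)$. By symmetry, $p_j(x)=p_j(y)$.
Hence $p_j$ is constant along each $\del_n$-chain, and the chain lies in a ball
of radius $2r_n$. This gives~\eqref{eq:chain}, and Step~3 applies unchanged.
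\end{proof}

\subsection*{Other H\"older exponents}

The dimensions in Lemmas~\ref{interval} and~\ref{cantor} need not agree. If the
space $X$ of Theorem~\ref{maps} is $t$-indecomposable for some $t>0$, then the
same composition $G\circ F$ is a nearly $\frac ts$-H\"older map of a compact
subset of $X$ onto $S$. When $t\leq s$, the same formula extends it to a map
$X\to\Rset^m$, with the infimum in $\omega$ taken over $0<\beta<t/s$. These are
the maps of \cite[Theorems 5.1 and 5.4]{Z}.

\end{document}
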